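\documentclass[pra,nobalancelastpage]{revtex4}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\bj}{{\bf j}}

\begin{document}

\title{A threshold for decoherence control in microwave cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a fixed flux of single two-level atoms can protect a quantum state in one lossy cavity mode for an arbitrarily long time, at bounded photon number and without measurements. A static cavity Hamiltonian turns photon loss into the heating of an auxiliary subsystem of the mode, and each atom removes one bit from that subsystem. For $d$ stored levels, decay rate $\gamma$ and $N$ thermal photons, we prove that the critical flux $R_c$ obeys $(N+1)(d-1)\le 1+R_c\ln 2/\gamma\le \pi(2N+1)d$. The lower bound holds for every encoding and allows arbitrary pulses, atomic detection and feedback. For a qubit at zero temperature, eight atoms per photon lifetime suffice, and twenty-six suffice if the mean photon number is to stay bounded. The price is a Hamiltonian whose strength grows polynomially with the storage time.
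\end{abstract}

\maketitle

\section{Introduction}

Decoherence in a cavity can be fought in two ways. Open loop methods add a strong Hamiltonian, but they average out the reservoir only when they are faster than its correlation time \cite{viola}. Closed loop methods also work for Markovian damping, because they export the entropy that it produces. Zippilli, Vitali, Tombesi and Raimond reduced the whole loop to a single atom, which probes the photon number parity and returns a lost photon \cite{zvtr}. With twenty atoms per photon lifetime, their simulations preserve simple states for up to about one photon lifetime.

Schemes of this kind are now known as autonomous error correction \cite{leghtas}. Parity recovery has been realized \cite{gertler}, and autonomous memories have reached and passed the break-even point \cite{shirol,sun}. In theory the logical error rate can fall as any power of $\gamma/R$, where $\gamma$ is the loss rate and $R$ the correction rate \cite{lihm,lebreuilly}. With large codes, such as the grid code of Gottesman, Kitaev and Preskill \cite{gkp}, it can fall exponentially \cite{royer,sellem,shtanko}. In all these results the error vanishes only as $R/\gamma\to\infty$. Shtanko {\em et al.} found that the correction rate must grow with the code size for a class of global decoders, and that such growth is hard to rule out in general \cite{shtanko}.

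A second line of work confines grid states behind an energy barrier, and obtains lifetimes that are exponential in the ratio of barrier to temperature \cite{nathan,cheung}. There the entropy goes into a thermal bath whose uptake is not limited in advance. The photon number also grows with the barrier, and it is infinite for the ideal grid Hamiltonian.

In this paper we prove that neither the correction rate nor the photon number has to grow. Above a finite atomic flux, one cavity mode stores a $d$-level system for any prescribed time and with any prescribed accuracy. This remains true at finite temperature and when the atoms arrive at random, two of the experimental difficulties discussed in Ref.~\cite{zvtr}. We also prove that a flux of order $\gamma d$ is necessary, apart from one exceptional case. Below it the storage time of any scheme is at most logarithmic in the photon number. To our knowledge, neither statement has been obtained before.

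Several ingredients are borrowed. The splitting of a mode into a logical and a gauge subsystem comes from Refs.~\cite{pantaleoni,shaw}. That the quadratures reach the logical subsystem only through boundary terms is explained in Ref.~\cite{cheung}. Oreshkov, Lidar and Brun showed that a Hamiltonian can divert Markovian noise into an expanding gauge subsystem \cite{oreshkov}, and our Hamiltonian acts through the Zeno mechanism of Ref.~\cite{facchi}. Entropy balance is a standard route to limits on noisy memories \cite{aharonov,fridge,tanabe}. The new steps are a gauge basis in which the expansion costs a finite entropy per unit time, and an inequality which bounds the entropy produced by photon loss in terms of the stored entanglement.

Section II describes the model and the scheme. Section III states and proves the results, and Section IV discusses their limitations.

\section{The state protection scheme}

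We consider one mode, with annihilation operator $a$ and $\hat n=a^\dagger a$. In the rotating frame it obeys
\begin{equation}
\dot\rho=-\frac{i}{\hbar}[H,\rho]+{\cal L}\rho,\qquad
{\cal L}\rho=\gamma(N+1)\Big(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\Big)
+\gamma N\Big(a^\dagger\rho a-\tfrac12\{aa^\dagger,\rho\}\Big).
\label{meq}
\end{equation}
The dissipator is that of Ref.~\cite{zvtr}. It does not depend on the control Hamiltonian $H$, so dynamical decoupling is not available.

At each of the times $\tau,2\tau,\dots$ a fresh two-level atom crosses the cavity with probability $p$, independently of the past. The flux is $R=p/\tau$. The case $p=1$ is a deterministic source, while $p<1$ describes a source whose pulses are often empty. The atom and the field undergo an instantaneous unitary transformation, so the atoms cannot themselves serve as the memory.

A scheme {\em stores} $d$ levels for a time $T$ with error $\epsilon$ if encoding at time $0$ and decoding at time $T$ return every pure state of the $d$ levels and a reference system with fidelity at least $1-\epsilon$. We measure the size of the field by a moment $\langle\hat n^s\rangle$ with $0<s\le1$, so that $s=1$ gives the mean photon number. A flux allows {\em unlimited storage} if there are $s$ and ${\cal E}<\infty$ such that, for all $T$ and $\epsilon>0$, some scheme stores the $d$ levels while keeping $\langle\hat n^s\rangle\le{\cal E}$. The critical flux $R_c$ is the infimum of such fluxes at given $p$.

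In the parity scheme an atom must arrive before a second photon is lost. A small error therefore requires many atoms, almost all of which find nothing to correct. In the present scheme the errors accumulate harmlessly inside the mode, and every atom can carry away a full bit.

\subsection{The encoding and the controls in detail}

Write $a=(X+iP)/\sqrt2$ with $[X,P]=i$. Let $w=\sqrt{2\pi/d}$ and $I=(-w/2,w/2)$. Every position can be written as $x=u+(\mu+dl)w$, with $u\in I$, $\mu\in\{0,\dots,d-1\}$ and $l\in\mathbb Z$. The Zak transform ${\cal Z}$ maps functions $f_\mu(u,v)$ on $I^2$ to the wave function
\begin{equation}
({\cal Z}f)(x)=\frac1{\sqrt w}\int_I dv\;e^{iv(x-u/2)}f_\mu(u,v).
\label{zak}
\end{equation}
Since $dw=2\pi/w$, Parseval's identity shows that ${\cal Z}$ is unitary from $\mathbb C^d\otimes L^2(I^2)$ onto the mode. We call the two factors logical and gauge.

If $f$ is differentiable and vanishes on the boundary of $I^2$, no boundary terms arise, and $X$ and $P$ act as $u/2+i\partial_v$ and $v/2-i\partial_u$. On such functions
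\begin{equation}
\sqrt2\,a=D^+_u+iD^+_v,\qquad \sqrt2\,a^\dagger=-D^-_u+iD^-_v,\qquad D^\pm_y=\partial_y\pm y/2 .
\label{gauge}
\end{equation}
Both jump operators thus act trivially on the logical factor. Free damping spoils this at once, by spreading $f$ to the boundary, and the purpose of $H$ is to prevent that.

Fix an integer $\lambda\ge2$. Let $\varphi$ be smooth and positive on $I$, with $\int\varphi^2=1$. Near each endpoint we require it to be a constant times the $\lambda$th power of the distance to that endpoint. Define
\begin{equation}
\theta(y)=\pi\int_{-w/2}^y\varphi^2,\qquad
\chi_j(y)=\sqrt2\,\varphi(y)\sin j\theta(y),\qquad j=1,2,\dots
\label{basis}
\end{equation}
The change of variable $y\to\theta$ shows that the $\chi_j$ form an orthonormal basis of $L^2(I)$. We shall also need
\begin{equation}
J=4\int_I(\partial_y\varphi)^2dy .
\end{equation}
The profile $\sqrt{2/w}\cos(\pi y/w)$ has $J=2\pi d$. We can give it the required form within a small distance of the endpoints, keeping its slope bounded, and then normalize. Hence, for every $\lambda$, $J$ can be made arbitrarily close to $2\pi d$.

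The gauge states are $|\bj\rangle=|j,k\rangle=\chi_j(u)\chi_k(v)$, with labels in the box $1\le j,k\le M$. Let $V$ be the restriction of ${\cal Z}$ to $\mathbb C^d$ tensored with their span. So that the controls involve only finitely many Fock states, we set
\begin{equation}
\tilde V=\Pi V\,(V^\dagger\Pi V)^{-1/2},\qquad Q=\tilde V\tilde V^\dagger,
\end{equation}
where $\Pi$ projects onto fewer than $K=\lceil M^{2+\delta}\rceil$ photons. The number $\delta>0$ is fixed below. From now on the isometry $\tilde V$ identifies the range of $Q$ with the product of the logical space and the truncated gauge space.

The scheme has three parts.

(a) The state $|\psi\rangle$ is encoded as $|\psi\rangle|1,1\rangle$. It is decoded by projecting onto $Q$ and discarding the gauge factor.

(b) The cavity has the time-independent Hamiltonian
\begin{equation}
H=\hbar\Omega\sum_{j,k=1}^M\,[(j-1)M+k]\;\openone\otimes|j,k\rangle\langle j,k| ,
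\label{ham}
\end{equation}
which vanishes outside the range of $Q$. All that matters is that its levels are distinct and widely spaced.

(c) Each atom enters in $|e\rangle$ and performs a baker's map on the gauge labels,
\begin{equation}
|e\rangle|\psi\rangle|j,k\rangle\;\to\;
\begin{cases}|e\rangle|\psi\rangle|k,\,j/2\rangle,& j\text{ even},\\
|g\rangle|\psi\rangle|k,\,(j+1)/2\rangle,& j\text{ odd}.\end{cases}
\label{atom}
\end{equation}
This map is isometric, so it extends to a unitary on the atom and the range of $Q$. Outside that range we take the identity. The atom is then discarded.

For large $\Omega$, only transitions between the levels of $H$ survive. By Eq.~(\ref{gauge}) they leave the logical state alone and change one label at a time, at the rates
\begin{equation}
W_{j\to j'}=\frac\gamma2\left[(N+1)(D^+_{j'j})^2+N(D^-_{j'j})^2\right],\qquad D^\pm_{j'j}=\langle\chi_{j'}|D^\pm|\chi_j\rangle .
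\label{rates}
\end{equation}
These rates, together with the atomic map $(j,k)\to(k,\lceil j/2\rceil)$, define a classical Markov chain which starts from $(1,1)$. We shall see that the scheme fails essentially only when this chain leaves the box.

\section{Analytical results}

Our first result says that a fixed flux is enough.

\begin{theorem}
Let $d\ge2$, $N\ge0$ and $0<s\le1$, and put $\kappa_s=\pi(2s+1)(2N+1)d-1$. Suppose that
\begin{equation}
(1-p+p\,2^{-s})\,e^{s\kappa_s\gamma\tau}<1 .
\label{cond}
\end{equation}
Then there is a finite ${\cal E}$, depending only on $d,N,s,p$ and $\gamma\tau$, with the following property. For all $T$ and $\epsilon>0$ the scheme of Section II can be chosen so that, at every time $t\le T$, the error is at most $\epsilon$ and $\langle\hat n^s\rangle\le{\cal E}$. It suffices to take $M$ and $\Omega/\gamma$ polynomial in $\gamma T$ and $1/\epsilon$.
\end{theorem}

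For $p=1$, condition (\ref{cond}) reads $R\ln2>\gamma\kappa_s$. For any $p$ it follows from $R(1-2^{-s})\ge s\gamma\kappa_s$. It therefore holds for small enough $s$ whenever $R\ln2>\gamma\kappa_0$.

The second result covers a much larger class of schemes. The encoding, the decoding and the atomic states and interactions are arbitrary. Any number of unitary pulses may be applied to the field. Each atom may be measured as it leaves, and all later controls may depend on the arrivals and outcomes. We assume only that the mean photon number is finite. Hamiltonians are included as Trotter limits of pulse sequences with uniformly bounded mean photon number, a condition that is automatic for Hamiltonians acting on finitely many Fock states.

\begin{theorem}
Suppose that such a scheme stores $d$ levels for a time $T$ with error $\epsilon\le1/2$, and that $\langle\hat n^s\rangle\le{\cal E}$ at time $T$. Put $d_\epsilon=d\exp[-2h_2(\epsilon)-2\epsilon\ln(d^2-1)]$, where $h_2$ is the binary entropy in nats. Then
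\begin{equation}
T\,\Big\{\gamma\big[(N+1)(d_\epsilon-1)-1\big]-R\ln2\Big\}\le 1+\ln d+\ln\big[1+\Gamma(1+1/s)\,{\cal E}^{1/s}\big].
\label{converse}
\end{equation}
\end{theorem}

Since $d_\epsilon\to d$ as $\epsilon\to0$, the two theorems give, for every $p$,
\begin{equation}
(N+1)(d-1)\;\le\;1+\frac{R_c\ln2}{\gamma}\;\le\;\pi(2N+1)\,d .
\label{main}
\end{equation}
The two sides differ by a factor of at most $4\pi$, which tends to $\pi$ for large $d$ at $N=0$.

For a qubit at $N=0$ we find $R_c<7.63\,\gamma$, and a deterministic source keeps the mean photon number bounded if $R>25.8\,\gamma$. For a qubit at the value $N=0.8$ used in Ref.~\cite{zvtr}, we find $1.15\,\gamma<R_c<22.2\,\gamma$. This upper bound is close to the flux of $20\gamma$ simulated there, and below the doubled flux considered in its conclusions.

In the proofs, $C$ denotes constants which do not depend on $M$, $\Omega$, $T$ or the gauge labels.

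\subsection{Heating of the gauge labels}

The total jump rate out of level $j$ is of order $\gamma j^2$. Upward and downward jumps nearly cancel, however, so the labels grow only exponentially in time.

\begin{lemma}
For $0<\sigma<5/4$ the sums below converge, and
\begin{equation}
\lim_{j\to\infty}\sum_{j'}W_{j\to j'}\left[(j'/j)^{2\sigma}-1\right]
=\sigma\gamma\left[(2\sigma+1)(2N+1)J/2-1\right].
\label{drift}
\end{equation}
\end{lemma}

{\em Proof.} Regard $h=\pi\varphi^2$ and $y$ as functions of $\theta\in(0,\pi)$, and let a prime denote $d/d\theta$. Then $h'=2\partial_y\varphi/\varphi$ and
\begin{equation}
D^\pm\chi_j=\sqrt2\,\varphi\,\big(jh\cos j\theta+c\sin j\theta\big),\qquad c=(h'\pm y)/2 .
\label{dchi}
\end{equation}
Near $\theta=0$ we have $h\propto\theta^\nu$ and $y+w/2\propto\theta^{1-\nu}$, where $\nu=2\lambda/(2\lambda+1)\in[4/5,1)$. The same holds at the other end. In particular, $h$ vanishes at both ends, and $h'$ and $c$ are square integrable. Changing variables back to $y$ gives
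\begin{equation}
\frac1\pi\int_0^\pi h'^2d\theta=J,\qquad \frac1\pi\int_0^\pi h'y\,d\theta=\int_I 2y\varphi\,\partial_y\varphi\,dy=-1 .
\label{ints}
\end{equation}
For $l\in\mathbb Z$ let $h_l=\int_0^\pi h\sin l\theta\,d\theta$ and $c_l=\int_0^\pi c\cos l\theta\,d\theta$. Integration by parts gives $lh_l=\int h'\cos l\theta\,d\theta$. By Parseval's identity, $\sum c_l^2<\infty$ and
\begin{equation}
\sum_l l^2h_l^2=\pi^2J,\qquad \sum_l l\,h_lc_l=\frac{\pi^2}{2}(J\mp1).
\label{pars}
\end{equation}

We first treat $j'\ge2j$. Both $h$ and $c\sin\theta$ vanish at the ends. Their first and second derivatives are $O(\theta^{\nu-1})$ and $O(\theta^{\nu-2})$ near $0$, and likewise near $\pi$. Integrate by parts once, and a second time away from the two end intervals of length $1/l$. This shows that their sine coefficients are $O(l^{-1-\nu})$. Now
\[
\sin j\theta=\sin\theta\sum_{r=0}^{j-1}\cos(j-1-2r)\theta ,
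\]
so Eq.~(\ref{dchi}) gives $|D^\pm_{j'j}|\le Cj\,j'^{\,-1-\nu}$. Since $2\sigma<1+2\nu$, the terms with $j'\ge2j$ have a convergent sum of order $j^{1-2\nu}$, which tends to zero.

For $j'=j+l$ with $|l|<j$, Eq.~(\ref{dchi}) gives
\[
D^\pm_{j'j}=\alpha_l+\beta_l,\qquad \pi\alpha_l=jh_l+c_l,\qquad \pi\beta_l=jh_{2j+l}-c_{2j+l}.
\]
Put $\Delta(x)=(1+x)^{2\sigma}-1$. On $[-1,1]$ we have $|\Delta(x)|\le C|x|$ and $|\Delta(x)+\Delta(-x)|\le Cx^2$. The sum $\sum\alpha_l^2\Delta(l/j)^2$ is bounded, and $\sum\beta_l^2\le C\sum_{r>j}(r^2h_r^2+c_r^2)\to0$. By the Cauchy--Schwarz inequality, the terms containing $\beta_l$ do not contribute to the limit. There remains
\[
\frac1{\pi^2}\sum_{|l|<j}\big(j^2h_l^2+2jh_lc_l+c_l^2\big)\Delta(l/j).
\]
Because $h_l^2$ is even in $l$, only the even part of $\Delta$ enters the first term. The three terms are then dominated by multiples of $l^2h_l^2$, $|lh_lc_l|$ and $c_l^2$. Dominated convergence and Eq.~(\ref{pars}) give the limit
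\[
\sigma(2\sigma-1)J+2\sigma(J\mp1)=\sigma\left[(2\sigma+1)J\mp2\right].
\]
Inserting this in Eq.~(\ref{rates}) proves the lemma. \hfill$\square$

\subsection{Storage above the threshold}

We now prove Theorem 1, measuring time in units of $1/\gamma$. By continuity there is $\sigma\in(s,5/4)$ for which condition (\ref{cond}) still holds. Choose $\delta>0$ with $(2+\delta)s<2\sigma$, an integer $m\ge1+16/\delta$, and $\lambda=m+1$. Finally choose $\varphi$ with $J$ so close to $2\pi d$ that (\ref{cond}) holds for $\sigma$ with $J/2$ in place of $\pi d$. None of these choices depends on $T$ or $\epsilon$.

{\em Step 1: the classical chain.} Let $\Lambda(j,k)=j^{2\sigma}+2^\sigma k^{2\sigma}$. By Lemma 1, the jumps increase $\Lambda$ at a mean rate of at most $A_1\Lambda+C$, where $A_1$ is any number larger than the right side of Eq.~(\ref{drift}). An atom replaces $\Lambda$ by $k^{2\sigma}+2^\sigma\lceil j/2\rceil^{2\sigma}$. At each of the times $\tau,2\tau,\dots$ the mean of $\Lambda$ therefore becomes at most $A_2\Lambda+C$, where $A_2$ is any number larger than $1-p+p2^{-\sigma}$. Our choices allow $A_2e^{A_1\tau}<1$.

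Let ${\bf 1}_t$ indicate that the chain has stayed in the box up to time $t$. Iterating over the cycles gives
\begin{equation}
\mathbb E[{\bf 1}_t\,\Lambda(\bj(t))]\le C\qquad\text{for all }t .
\label{lyap}
\end{equation}
Now stop the chain when it leaves the box. By the same drift bounds and Eq.~(\ref{lyap}), the mean of $\Lambda$ for the stopped chain is at most $C(1+T)$ at time $T$. Since $\Lambda>M^{2\sigma}$ outside the box,
\begin{equation}
1-\mathbb E\,{\bf 1}_T\le C(1+T)M^{-2\sigma}.
\label{exit}
\end{equation}

{\em Step 2: the Fock cutoff.} For a finite sum $f=\sum f_j\chi_j$, put $G(\theta)=\sum f_j\sin j\theta$. Then $D^\pm f=\sqrt2\varphi\,(hG'+cG)$. The function $h$ is bounded, $c$ is square integrable, and $\sup|G|\le\sqrt\pi\|G'\|_2$. Hence $\|D^\pm f\|^2\le C\sum j^2|f_j|^2$, and as operators
\begin{equation}
V^\dagger\hat nV\le C(j^2+k^2).
\label{form}
\end{equation}

The derivatives of $\chi_j$ of order $r\le m$ vanish at the endpoints and are bounded by $Cj^r$. We may thus apply Eq.~(\ref{gauge}) $m$ times. Since $(\hat n+1)^m\le a^ma^{\dagger m}$, each of the $dM^2$ basis vectors has $\|(\hat n+1)^{m/2}V|\mu,\bj\rangle\|\le CM^m$. It follows that
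\[
\|(\hat n+1)^{1/2}(1-\Pi)V\|\le CK^{-(m-1)/2}M^{m+1}\le CM^{-6}.
\]
For large $M$ the isometry $\tilde V$ is therefore well defined, and
\begin{equation}
\|(\hat n+1)^{1/2}(\tilde V-V)\|\le CM^{-6},\qquad \|(\hat n+1)^{1/2}V\|\le CM .
\label{cut}
\end{equation}

{\em Step 3: comparison with the master equation.} Consider an observable $Y=\sum_\bj Y_\bj\otimes|\bj\rangle\langle\bj|$ supported on the range of $Q$. Each $Y_\bj$ acts on the logical factor and the reference, and $0\le Y_\bj\le1$. We claim that for every input $|\psi\rangle$ and every $t\le T$,
\begin{equation}
\Tr[\rho(t)Y]\ge\mathbb E\big[{\bf 1}_t\langle\psi|Y_{\bj(t)}|\psi\rangle\big]-C(1+T)\big(M^{-5}+C_M/\Omega\big),
\label{compare}
\end{equation}
where $C_M$ denotes a quantity bounded by a polynomial in $M$.

For $t'\le t$, let $Y_\bj(t')$ be the mean of $Y_{\bj(t)}$ for a chain that starts from $\bj$ at time $t'$, counting zero if it leaves the box. Then $0\le Y(t')\le1$. Between atoms $\dot Y=-{\cal W}Y$, where
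\[
({\cal W}Y)_\bj=\sum_{\bj'\text{ in the box}}W_{\bj\to\bj'}Y_{\bj'}-\sum_{\text{all }\bj'}W_{\bj\to\bj'}Y_\bj .
\]
At the times $\tau,2\tau,\dots$ the observable jumps exactly by the adjoint of the map (\ref{atom}), averaged over the presence of the atom. Thus $\Tr[\rho Y]$ is continuous at those times.

Split ${\cal L}^\dagger Y$ into blocks with respect to the eigenspaces of $H$. There are three kinds.

(i) The diagonal blocks in the range of $Q$ depend only on $Y$, $\tilde V^\dagger a\tilde V$ and $\tilde V^\dagger\hat n\tilde V$. With $V$ in place of $\tilde V$, Eq.~(\ref{gauge}) shows that they equal ${\cal W}Y$. By Eq.~(\ref{cut}) the difference has norm at most $CM^{-5}$.

(ii) The block on the kernel of $H$ is $(1-Q)[(N+1)a^\dagger Ya+NaYa^\dagger](1-Q)$, which is positive.

(iii) The off-diagonal blocks can be written as $-(i/\hbar)[H,Y']$, by dividing each of them by its Bohr frequency. The operator $Y'$ is linear in $Y$ and is supported on at most $K$ photons. Hence $Y'$, $\dot Y'$ and ${\cal L}^\dagger Y'$ all have norm at most $C_M/\Omega$.

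Since $[H,Y]=0$, the off-diagonal blocks cancel in the derivative of $\Tr[\rho(Y+Y')]$, and between atoms
\[
\frac{d}{dt'}\Tr[\rho\,(Y+Y')]\ge-CM^{-5}-C_M/\Omega .
\]
Integrating, and bounding $Y'$ at the two ends of each cycle, gives Eq.~(\ref{compare}).

Take $\Omega\ge C_MM^5$ and choose $Y_\bj=|\psi\rangle\langle\psi|$ for all $\bj$. Equations (\ref{exit}) and (\ref{compare}) show that, for $t\le T$, both the error and $\Tr[\rho(1-Q)]$ are at most
\begin{equation}
\zeta=C(1+T)M^{-2\sigma}.
\label{zeta}
\end{equation}

{\em Step 4: the photon number.} We must bound the moment of the whole state, including the part that has left the box. We use
\[
\hat n^s\le2Q\hat n^sQ+2(1-Q)\hat n^s(1-Q).
\]
The function $x^s$ is operator concave and operator monotone. By Eqs.~(\ref{form}) and (\ref{cut}),
\[
Q\hat n^sQ\le(Q\hat nQ)^s\le C(j^2+k^2)^s .
\]
Apply Eq.~(\ref{compare}) with $Y_\bj=1-[(j^2+k^2)/2M^2]^s$, and use Eqs.~(\ref{lyap}) and (\ref{exit}). This gives $\langle Q\hat n^sQ\rangle\le C+CM^{2s}\zeta$.

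For the other term let $\hat n_+=\max(\hat n-K,0)$, with $K\ge N$. This operator commutes with $H$ and with the atomic unitary, and its mean vanishes initially. The diagonal operator ${\cal L}^\dagger\hat n_+$ equals $0$ for $n<K$, equals $N(K+1)$ for $n=K$, and equals $N-n\le0$ for $n>K$. The Fock state $|K\rangle$ is orthogonal to the range of $Q$, so $\langle\hat n_+\rangle\le N(K+1)T\zeta$. Finally,
\[
(1-Q)\hat n^s(1-Q)\le K^s(1-Q)+K^{s-1}\hat n_+ .
\]
Collecting the terms,
\begin{equation}
\langle\hat n^s\rangle\le C+C(1+T)^2M^{(2+\delta)s-2\sigma}.
\end{equation}
The exponent of $M$ is negative. A value of $M$ polynomial in $T$ and $1/\epsilon$ makes the last term smaller than one and $\zeta$ smaller than $\epsilon$. This proves Theorem 1. \hfill$\square$

The proof also applies to a Poissonian beam of flux $R$. If ${\cal A}$ is the channel induced by one atom, such a beam adds the bounded term $R({\cal A}\rho-\rho)$ to Eq.~(\ref{meq}), and the corresponding jumps are added to ${\cal W}$. The drift in Step 1 is then negative for large $\Lambda$ if $R(1-2^{-s})>s\gamma\kappa_s$. Step 3 acquires one more term of order $C_M/\Omega$. Unlimited storage is therefore also possible with time-independent Lindblad equations in which the engineered dissipation has a fixed, finite rate.

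\subsection{The entropy produced by photon loss}

We turn to the converse. Let $F$ be the field and $A$ a finite-dimensional reference, in a state with finite mean photon number. Let $F_\eta$ be the field after a beam splitter of transmissivity $\eta$, whose other input is the vacuum. We write $S$ for the von Neumann entropy and $I_c=S(F)-S(AF)$ for the coherent information.

Besides strong subadditivity we use two known facts. The entropy is continuous on sets of states with bounded mean photon number \cite{wehrl}. A channel which maps the identity to $g$ times the identity lowers the entropy by at most $\ln g$ \cite{holevo}. Here $g=1/\eta$ for the beam splitter and $g=1/G$ for a quantum-limited amplifier of gain $G$, with or without a reference.

\begin{lemma}
The function ${\cal P}(\eta)=\exp S(AF_\eta)$ is concave on $(0,1]$.
\end{lemma}

Concavity of the entropy itself under loss was proved in Ref.~\cite{lupu}, and concavity of the entropy power under the heat flow in Refs.~\cite{datta,depalma}. As in the latter works, we follow Dembo's route through a Stam inequality \cite{dembo,koenig}. The usual quantum Fisher information is infinite for the vacuum, so we use an asymmetric version.

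{\em Proof.} By continuity we may assume that $\rho$ is supported on the states with at most $n_0$ photons, and has full rank there. Loss preserves this property, so ${\cal P}$ is smooth. Let $r_i$ be the eigenvalues of $\rho$, including the zero ones, and let $a_{ij}$ be the matrix of $a$ in its eigenbasis. With $\eta=e^{-t}$, the master equation gives
\[
\dot S=\sum_{ij}|a_{ij}|^2r_j\ln(r_j/r_i).
\]
Moreover $\sum_{ij}|a_{ij}|^2(r_i-r_j)=\langle[a,a^\dagger]\rangle=1$. Hence $\dot S=\Phi-1$, where
\begin{equation}
\Phi=\sum_{ij}|a_{ij}|^2\Big[r_j\ln\frac{r_j}{r_i}-r_j+r_i\Big]=\int_0^1\Phi_\xi\,d\xi,\qquad
\Phi_\xi=\sum_{ij}\frac{(1-\xi)\,|[a,\rho]_{ij}|^2}{\xi r_j+(1-\xi)r_i}.
\end{equation}
By the Cauchy--Schwarz inequality, $\Phi_\xi$ is the smallest constant such that, for all operators $Y$,
\begin{equation}
|\Tr(Y^\dagger[a,\rho])|^2\le\Phi_\xi\,q_\rho(Y),\qquad q_\rho(Y)=\Tr(\rho YY^\dagger)+\frac{\xi}{1-\xi}\Tr(\rho Y^\dagger Y).
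\label{var}
\end{equation}

Let $b$ be the second input mode and $U$ the beam splitter, so that
\[
a=\sqrt\eta\,U^\dagger aU-\sqrt{1-\eta}\,U^\dagger bU,\qquad
b=\sqrt{1-\eta}\,U^\dagger aU+\sqrt\eta\,U^\dagger bU .
\]
Let $\omega=\rho\otimes|0\rangle\langle0|$, and let $\rho'$ be the state of $AF_\eta$. Given $Y$ with finite Fock support, put $\hat Y=U^\dagger YU$, $Y_{kl}={}_b\langle k|\hat Y|l\rangle_b$ and $z=\Tr(Y^\dagger[a,\rho'])$. The operator $\hat Y^\dagger$ commutes with $U^\dagger bU$, so
\[
\sqrt\eta\,z=\Tr(\hat Y^\dagger[a,\omega])=\Tr(Y_{00}^\dagger[a,\rho]),\qquad
\sqrt{1-\eta}\,z=\Tr(\hat Y^\dagger[b,\omega])=-\Tr(\rho Y_{01}^\dagger).
\]
Expand $q_{\rho'}(Y)=q_\omega(\hat Y)$ in the blocks $Y_{kl}$ and drop positive terms. We obtain
\[
q_{\rho'}(Y)\ge q_\rho(Y_{00})+\Tr(\rho Y_{01}Y_{01}^\dagger)\ge\Big(\frac{\eta}{\Phi_\xi}+1-\eta\Big)|z|^2 .
\]
By Eq.~(\ref{var}), $\Phi_\xi(\rho')\le\Phi_\xi/[\eta+(1-\eta)\Phi_\xi]$. The right side is concave in $\Phi_\xi$, so Jensen's inequality gives
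\[
\Phi(\rho')\le\frac{\Phi}{\eta+(1-\eta)\Phi}.
\]
Differentiating at $\eta=1$ yields $\dot\Phi\le\Phi(1-\Phi)$, and this holds all along the evolution. Therefore
\[
\frac{d^2{\cal P}}{d\eta^2}=\frac{{\cal P}}{\eta^2}\big[\dot\Phi+\Phi(\Phi-1)\big]\le0 . \qquad\square
\]

\begin{lemma}
For $1/2\le\eta\le1$,
\begin{equation}
S(AF_\eta)-S(AF)\ge\ln\left[1+(1-\eta)\big(e^{I_c}-2\big)\right].
\label{prod}
\end{equation}
\end{lemma}

{\em Proof.} At $\eta=1/2$ the two outputs $F_{1/2}$ and $B$ of the beam splitter have the same joint state with $A$, up to a phase rotation. Strong subadditivity, in the form $S(AF_{1/2})+S(AB)\ge S(F_{1/2})+S(B)$, then gives
\[
S(AF_{1/2})\ge S(F_{1/2})\ge S(F)-\ln2 .
\]
This says that ${\cal P}(1/2)\ge{\cal P}(1)e^{I_c}/2$. By Lemma 2, ${\cal P}(\eta)\ge(2\eta-1){\cal P}(1)+2(1-\eta){\cal P}(1/2)$, which is Eq.~(\ref{prod}). \hfill$\square$

\subsection{Storage below the threshold}

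To prove Theorem 2, let the input be maximally entangled with $A$, and consider first a scheme made of pulses. Denote by $\bar S(t)$ and $\bar I(t)$ the values of $S(AF)$ and $I_c$, conditioned on the record of arrivals and outcomes and then averaged over it.

No operation on the field and the record can increase $\bar I$. After decoding, the joint entropy is at most $h_2(\epsilon)+\epsilon\ln(d^2-1)$ by Fano's inequality. The Araki--Lieb inequality bounds the final coherent information from below by $\ln d$ minus twice this entropy. Hence
\begin{equation}
\bar I(t)\ge\ln d_\epsilon\qquad\text{for all }t\le T .
\label{coh}
\end{equation}

We now follow $\bar S$. Pulses leave it unchanged.

An atom lowers it by at most $\ln2$. Indeed, the joint entropy of $AF$ and the atom after the interaction is at least the earlier $S(AF)$. The entropy of $AF$ conditioned on the atom is thus at least $S(AF)-\ln2$, and measuring or discarding the atom can only increase it. The mean number of atoms up to time $T$ is at most $RT$.

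Free damping for a short time $\Delta t$ is a beam splitter followed by a quantum-limited amplifier, with
\[
G=1+N(1-e^{-\gamma\Delta t}),\qquad \eta=e^{-\gamma\Delta t}/G .
\]
Apply Lemma 3 to each record, and add the entropy gain $\ln G$ of the amplifier. Since $|I_c|\le\ln d$, the logarithm can be expanded uniformly in $\Delta t$. Jensen's inequality and Eq.~(\ref{coh}) give
\[
\Delta\bar S\ge\gamma\Delta t\,\big[(N+1)(d_\epsilon-2)+N\big]-O(\Delta t^2).
\]
Subdivide all the damping intervals and sum. Using $\bar S(0)\ge0$, we find
\begin{equation}
T\,\Big\{\gamma\big[(N+1)(d_\epsilon-1)-1\big]-R\ln2\Big\}\le\bar S(T)\le\ln d+S[\rho_F(T)],
\end{equation}
where $\rho_F$ is the unconditional state of the field. By continuity of the entropy, the inequality between the two outer terms passes to Trotter limits. Finally, the Gibbs variational principle gives
\[
S(\rho_F)\le\frac{\langle\hat n^s\rangle}{{\cal E}}+\ln\sum_{n\ge0}e^{-n^s/{\cal E}}\le1+\ln\big[1+\Gamma(1+1/s)\,{\cal E}^{1/s}\big].
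\]
This proves Theorem 2. \hfill$\square$

\section{Conclusions}

We have shown that the protection of a cavity mode by single atoms has a threshold in the atomic flux. Above it, the storage time is unlimited at fixed flux and bounded photon number. Below the lower bound in Eq.~(\ref{main}), any scheme needs a photon number exponential in the storage time. In particular, a Hamiltonian alone cannot give unlimited storage of three or more levels, nor of a qubit at any nonzero temperature.

These results concern resources, and the scheme is not a proposal for present apparatus. The Hamiltonian (\ref{ham}) is highly nonlinear, and we have not optimized the polynomial which bounds its strength. In a real cavity Eq.~(\ref{meq}) holds only while that strength is small compared with the mode frequency and the reservoir bandwidth. We have also assumed exact controls, instantaneous atomic interactions, and no noise other than thermal damping.

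Two questions remain open. The first is the exact value of $R_c$ within the bounds (\ref{main}). The second concerns a qubit at exactly zero temperature, the one case in which our lower bound vanishes. We do not know whether atoms are then needed at all.

\begin{thebibliography}{99}
\bibitem{viola} L. Viola and S. Lloyd, Phys. Rev. A {\bf 58}, 2733 (1998).
\bibitem{zvtr} S. Zippilli, D. Vitali, P. Tombesi, and J.-M. Raimond, {\em Decoherence control in microwave cavities}, arXiv:quant-ph/0211101.
\bibitem{leghtas} Z. Leghtas {\em et al.}, arXiv:1207.0679.
\bibitem{gertler} J. M. Gertler {\em et al.}, arXiv:2004.09322.
\bibitem{shirol} S. Shirol, S. van Geldern, H. Xi, and C. Wang, arXiv:2510.19794.
\bibitem{sun} L. Sun {\em et al.}, arXiv:2509.22191.
\bibitem{lihm} J.-M. Lihm, K. Noh, and U. R. Fischer, arXiv:1711.02999.
\bibitem{lebreuilly} J. Lebreuilly, K. Noh, C.-H. Wang, S. M. Girvin, and L. Jiang, arXiv:2103.05007.
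\bibitem{gkp} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A {\bf 64}, 012310 (2001).
\bibitem{royer} B. Royer, S. Singh, and S. M. Girvin, arXiv:2009.07941.
\bibitem{sellem} L.-A. Sellem {\em et al.}, arXiv:2304.01425.
\bibitem{shtanko} O. Shtanko, Y.-J. Liu, S. Lieu, A. V. Gorshkov, and V. V. Albert, arXiv:2308.16233.
\bibitem{nathan} F. Nathan {\em et al.}, arXiv:2405.05671.
\bibitem{cheung} B. C. H. Cheung, L. B. Kristensen, F. Nathan, and M. Kastoryano, arXiv:2609.07702.
\bibitem{pantaleoni} G. Pantaleoni, B. Q. Baragiola, and N. C. Menicucci, arXiv:2210.09494.
\bibitem{shaw} M. H. Shaw, A. C. Doherty, and A. L. Grimsmo, arXiv:2210.14919.
\bibitem{oreshkov} O. Oreshkov, D. A. Lidar, and T. A. Brun, arXiv:0806.3145.
\bibitem{facchi} P. Facchi and S. Pascazio, Phys. Rev. Lett. {\bf 89}, 080401 (2002).
\bibitem{aharonov} D. Aharonov, M. Ben-Or, R. Impagliazzo, and N. Nisan, arXiv:quant-ph/9611028.
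\bibitem{fridge} M. Ben-Or, D. Gottesman, and A. Hassidim, arXiv:1301.1995.
\bibitem{tanabe} K. Tanabe, arXiv:2611.35518.
\bibitem{wehrl} A. Wehrl, Rev. Mod. Phys. {\bf 50}, 221 (1978).
\bibitem{holevo} A. S. Holevo, arXiv:1003.5765.
\bibitem{lupu} N. Lupu-Gladstein, A. Hertz, K. Heshami, and A. Z. Goldberg, arXiv:2411.03423.
\bibitem{datta} N. Datta, Y. Pautrat, and C. Rouz\'e, arXiv:1607.04242.
\bibitem{depalma} G. De Palma and S. Huber, arXiv:1803.00470.
\bibitem{dembo} A. Dembo, IEEE Trans. Inf. Theory {\bf 35}, 887 (1989).
\bibitem{koenig} R. K\"onig and G. Smith, arXiv:1205.3409.
\end{thebibliography}

\end{document}
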